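\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Uniqueness of the Chilean configuration]{A short proof of the uniqueness of the Chilean configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgachev, Laface, Persson and Urz\'ua proved that every Halphen surface of index $2$ with four non-multiple triangular fibers comes from a Chilean configuration $(12_6,9_8)$ of conics and points. We deduce their theorem from one formula for the class of a line and one application of Riemann--Roch. The same argument classifies such surfaces for every index prime to $3$.
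\end{abstract}

\maketitle

\section{Introduction}

The nine flexes of a smooth plane cubic lie by threes on twelve lines, which make up the four triangles of the Hesse pencil. Once the flexes are translated by a point of order $2$, they lie by sixes on twelve conics. This is the \emph{Chilean configuration} $(12_6,9_8)$ of Dolgachev, Laface, Persson and Urz\'ua \cite{DLPU}. Its conics form four members of a pencil of sextics, and the blow-up of the nine points is a rational elliptic surface with a double fiber and four fibers of type $I_3$. The main theorem of \cite{DLPU} says that all such surfaces are obtained in this way.

Here we give a short proof of that theorem. Let $2F_0$ be the double fiber, let $E$ be \emph{any} $(-1)$-curve, and let $d$ be the number of triangles that $E$ meets in only one side. The class
\[
H=3E+\sum_R(E\cdot R)R-(5+d)F_0,
\]
where $R$ runs over the twelve sides, satisfies $H^2=1$, $H\cdot R=2$ and $H\cdot E=d$. The first two equalities show that $H$ does not depend on $E$. The third then shows that $H$ is nef. The nine curves to be contracted appear all at once, as the components of a member of $|K_S+3H|$, and the restriction of the same formula to $F_0$ locates their images.

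The ground field is algebraically closed, and its characteristic is neither $2$ nor $3$.

The configuration was found independently by Kohel, Roulleau and Sarti \cite{KRS}, who start from the cusps of the dual of a cubic; conics through six of these cusps occur already in \cite[\S5]{Barth}. The original proof of uniqueness \cite[Theorem 5.6]{DLPU} builds the nine exceptional curves first. It produces a special $(-1)$-curve, moves it by the Mordell--Weil group of the jacobian fibration, and finds by a case analysis the classes in $K_S^\perp$ that are missing from the lattice of fiber components. Nine explicit classes are then shown to be disjoint $(-1)$-curves, and a theorem from \cite{HM} enters the description of their points on $F_0$. A second construction of the nine curves, in \cite[\S6]{DLPU}, goes through a double plane model. We need none of these steps, and we use no result of \cite{DLPU}. The ideas that we do borrow are listed in Remark \ref{credit}.

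Section 2 collects standard facts on Halphen surfaces. Section 3 recalls the Chilean pencil and its equation. The uniqueness theorem is proved in Section 4, and it is extended to higher indices in Section 5.

\section{Halphen surfaces}

An \emph{Halphen surface of index} $m\ge2$ is a smooth projective rational surface $S$ with a relatively minimal elliptic fibration whose only multiple fiber $mF_0$ has multiplicity $m$. We use the following general facts.

\begin{itemize}
\item[(a)] One has $F_0\sim-K_S$, the fibers are the members of the complete pencil $|mF_0|$, and $\tau:=\mathcal O_{F_0}(F_0)$ has order $m$ in $\Pic(F_0)$. Conversely, a rational surface with a nef anticanonical curve whose normal bundle has order $m$ is an Halphen surface of index $m$ \cite[Proposition 2.2]{CaD}.
\item[(b)] Since $K_S^2=0$, the lattice $\Pic(S)$ has signature $(1,9)$. In particular $S$ is not minimal, so it contains a $(-1)$-curve. Each $(-1)$-curve $E$ has $E\cdot F_0=1$.
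\item[(c)] The Euler numbers of the fibers add up to $12$. A fiber contributes $0$ if its support is smooth, and a positive number otherwise \cite[Chapter V, \S1]{CoD}.
\end{itemize}

By a \emph{triangle} we mean a non-multiple fiber of type $I_3$. Its three \emph{sides} are $(-2)$-curves, any two of which have intersection number $1$.

\begin{lemma}\label{basic}
Let $S$ be an Halphen surface with four triangles. Then:
\begin{enumerate}
\item $F_0$ is a smooth elliptic curve;
\item a class orthogonal to the twelve sides is a rational multiple of $F_0$;
\item an irreducible curve of negative self-intersection is a side or a $(-1)$-curve.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangles already contribute $12$ in (c), which gives (1). Choose two sides in each triangle. These eight curves have a nondegenerate intersection matrix and are orthogonal to $F_0$. So, together with $F_0$, they span a hyperplane of $\Pic(S)_\bbQ$, namely $F_0^\perp$. As $mF_0$ is linearly equivalent to a sum of sides, (2) follows.

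Let $\Theta$ be an irreducible curve with $\Theta^2<0$ which is not a side. By (2) it meets a triangle. Hence $K_S\cdot\Theta<0$, and $\Theta$ is a $(-1)$-curve by adjunction.
\end{proof}

The \emph{Hesse surface} is the elliptic surface defined by the pencil $x^3+y^3+z^3+txyz=0$. It has four triangles. Corresponding fibers of an elliptic fibration and of its jacobian have the same type up to multiplicity \cite[Theorem 6.6]{LLR}. Thus, if the jacobian of $S$ is the Hesse surface and $F_0$ is not of type $I_3$, which is the hypothesis of \cite[Theorem 5.6]{DLPU}, then $S$ has four triangles. This is all that we shall assume.

\section{The Chilean pencil}

The material of this section is due to \cite[\S\S4--5]{DLPU}; we include proofs for completeness. A smooth plane cubic $C$ is always given a group law with a flex as origin, and is thereby identified with $\Pic^0(C)$. The set of flexes is $C[3]$, and $3n$ points are cut out by a curve of degree $n$ exactly when their sum is zero.

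Let $\epsilon$ be a primitive cube root of unity, and let $\Gamma\cong(\bbZ/3\bbZ)^2$ be generated by
\[
g_1(x:y:z)=(y:z:x),\qquad g_2(x:y:z)=(x:\epsilon y:\epsilon^2z).
\]
For $a(a^3-1)(a^3+8)\ne0$, let $P_a$ be the $\Gamma$-orbit of $(1:1:a)$, and put
\begin{align*}
G_a&=a(x^3+y^3+z^3)-(a^3+2)xyz,\\
T_a&=(xy-az^2)(xz-ay^2)(yz-ax^2).
\end{align*}
The \emph{Chilean surface} $S_a$ is the blow-up of $P_a$, and the \emph{Chilean pencil} is
\begin{equation}\label{pencil}
\lambda T_a+\mu G_a^2=0.
\end{equation}
After division by $a^2$, this is equation (5.1) of \cite{DLPU}. The forms $G_a$ and $T_a$ are invariant under $g_1$ and $g_2$, and $G_a$ and two factors of $T_a$ vanish at $(1:1:a)$. So every member of \eqref{pencil} is singular at each point of $P_a$. In other words, \eqref{pencil} defines a pencil contained in $|-2K_{S_a}|$.

\begin{lemma}\label{coordinates}
Up to projective equivalence, the sets $P_a$ are exactly the sets $\tau+C[3]$, where $C$ is a smooth plane cubic and $\tau\in\Pic^0(C)$ has order $2$.
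\end{lemma}

\begin{proof}
Every smooth cubic can be written as $x^3+y^3+z^3+txyz=0$, and this curve $C$ is smooth exactly when $t^3\ne-27$ \cite[\S2]{AD}. The fixed points of $g_1$ and $g_2$ are the points $(1:\epsilon^i:\epsilon^{2i})$ and the coordinate points, and none of them lies on $C$. Hence $g_1$ and $g_2$ act on $C$ as translations, and $\Gamma$ is the group of translations by $C[3]$.

With the flex $(1:-1:0)$ as origin, negation interchanges $x$ and $y$. So the points of order $2$ are the points $(1:1:a)$ with $a^3+ta+2=0$, and for such a point $\tau$ we get $\tau+C[3]=P_a$. Finally, this equation forces $a\ne0$ and gives $t^3+27=-(a^3-1)^2(a^3+8)/a^3$.
\end{proof}

The next statement is the converse of the uniqueness theorem, and is not used in its proof.

\begin{proposition}\label{existence}
Each $S_a$ is an Halphen surface of index $2$ with four triangles, whose sides are proper transforms of conics. Its jacobian is the Hesse surface.
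\end{proposition}

\begin{proof}
Write $P_a=\tau+C[3]$. These points add up to $\tau$, so the proper transform of $C$ is an irreducible anticanonical curve with normal bundle of order $2$, and (a) applies.

Let $\ell$ be one of the twelve lines of the affine plane $C[3]\cong\bbF_3^2$. The six points of $P_a\setminus(\tau+\ell)$ add up to zero, so they are cut out on $C$ by a conic. This conic is smooth, since no three points of $P_a$ add up to zero. The conics attached to three parallel lines form a sextic with double points at $P_a$, and hence give a fiber with three components. It has type $I_3$ or $IV$, with Euler number $3$ or $4$. There are four such fibers, so by (c) they are all triangles.

The group $\Gamma$ preserves each fiber, and $g_1,g_2$ have finitely many fixed points on $S_a$. So $\Gamma$ acts on the generic fiber by translations, and the jacobian has nine $3$-torsion sections. The Hesse pencil is the universal elliptic curve with level $3$ structure \cite[\S2]{AD}, so the jacobian is obtained from it by a base change, say of degree $n$. Its singular fibers then have total Euler number $12n$, whence $n=1$.
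\end{proof}

\section{The class of a line and uniqueness}

Let $S$ be an Halphen surface of index $2$ with four triangles. A $(-1)$-curve $E$ has degree $2$ on each fiber, so its intersection numbers with the sides of a triangle are $(1,1,0)$ or $(2,0,0)$, in some order. Let $d(E)\ge0$ be the number of triangles of the second kind. Then
\begin{equation}\label{sums}
\sum_R E\cdot R=8,\qquad \sum_R(E\cdot R)^2=8+2d(E),
\end{equation}
where, here and below, $R$ runs over the twelve sides.

\begin{lemma}\label{line}
There is a unique $H\in\Pic(S)$ such that $H^2=1$ and $H\cdot R=2$ for all $R$. It satisfies $H\cdot F_0=3$, and for every $(-1)$-curve $E$ we have $H\cdot E=d(E)$ and
\begin{equation}\label{formula}
H=3E+\sum_R(E\cdot R)R-\bigl(5+d(E)\bigr)F_0.
\end{equation}
\end{lemma}

\begin{proof}
Such a class has degree $6$ on a triangle, so $H\cdot F_0=3$. By Lemma \ref{basic}(2), any other such class has the form $H+rF_0$. Its square is $1+6r$, so $r=0$. This proves uniqueness.

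Now take any $(-1)$-curve $E$, put $d=d(E)$, and let $H_E$ be the right-hand side of \eqref{formula}. Clearly $H_E\cdot F_0=3$. If $R,R',R''$ are the sides of a triangle, then
\[
H_E\cdot R=3E\cdot R+(-2E\cdot R+E\cdot R'+E\cdot R'')=E\cdot(R+R'+R'')=2.
\]
From \eqref{sums} we get
\begin{align*}
H_E\cdot E&=-3+(8+2d)-(5+d)=d,\\
H_E^2&=3d+8\cdot2-3(5+d)=1.
\end{align*}
So $H$ exists, and by uniqueness it equals $H_E$ for every $E$.
\end{proof}

The following lemma does not depend on the index.

\begin{lemma}\label{contract}
Let $S$ be an Halphen surface with four triangles. Let $H$ be a class with $H^2=1$ and $H\cdot F_0=3$, which is positive on the sides and non-negative on the $(-1)$-curves. Then there is a blow-up $\pi\colon S\to\bbP^2$ of nine distinct points such that $H$ is the pull-back of a line.
\end{lemma}

\begin{proof}
Put $Z=K_S+3H$, so that $H\cdot Z=0$. Since $F_0$ is nef, $K_S-Z=-3H$ is not effective. Riemann--Roch gives
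\[
h^0(Z)\ge1+\tfrac12\,Z\cdot3H=1,
\]
so we may write $Z\sim\sum n_iE_i$ with distinct irreducible curves $E_i$ and $n_i>0$. The class $3H=Z+F_0$ is then effective, and by Lemma \ref{basic}(3) it is non-negative on every irreducible curve of negative self-intersection. Hence $H$ is nef.

From $H\cdot Z=0$ we now see that each $E_i$ lies in the negative definite lattice $H^\perp$. Thus $E_i^2<0$ and $E_i$ is not a side, so it is a $(-1)$-curve. For $i\ne j$, the inequality $(E_i+E_j)^2<0$ gives $E_i\cdot E_j=0$. It follows that $n_i=-Z\cdot E_i=-K_S\cdot E_i=1$, and that the number of the curves $E_i$ is $Z\cdot F_0=9$.

Contracting them gives a smooth rational surface of Picard number one, which is $\bbP^2$. If $\pi$ is the contraction, then $\pi^*K_{\bbP^2}=K_S-Z=-3H$.
\end{proof}

We can now prove the theorem of Dolgachev, Laface, Persson and Urz\'ua, together with the uniqueness of the plane model \cite[Theorem 5.6 and Proposition 6.6]{DLPU}.

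\begin{theorem}\label{unique}
Let $S$ be an Halphen surface of index $2$ with four triangles; for instance, let its jacobian be the Hesse surface and its half-fiber not be of type $I_3$. Then $S$ is isomorphic to a Chilean surface $S_a$, and its elliptic fibration is given by the pencil \eqref{pencil}. The sides are mapped to twelve smooth conics, which form with $P_a$ a configuration $(12_6,9_8)$. Up to projective transformations, no other birational morphism $S\to\bbP^2$ maps all the sides to conics.
\end{theorem}

\begin{proof}
Lemmas \ref{line} and \ref{contract} give a blow-up $\pi\colon S\to\bbP^2$ of distinct points $p_1,\dots,p_9$, whose exceptional curves satisfy $d(E_i)=H\cdot E_i=0$. Since $F_0$ is smooth and $F_0\cdot E_i=1$, the map $\pi$ identifies $F_0$ with a smooth cubic $C$ through the points $p_i$.

Restrict \eqref{formula}, with $E=E_i$, to $F_0$. The sides are disjoint from $F_0$, so in the group law of $C$ we obtain
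\[
0=3p_i-5\tau .
\]
As $\tau$ has order $2$, this says that $3(p_i-\tau)=0$. The nine points are distinct, so they fill up $\tau+C[3]$. By Lemma \ref{coordinates} this set is $P_a$ in suitable coordinates, and $S=S_a$. The pencil $|-2K_S|$ contains the pencil \eqref{pencil}, so the two coincide.

Each side $R$ has $H\cdot R=2$, so its image is an irreducible conic. This conic contains exactly six of the points, because $R^2=-2$. Each point $p_i$ lies on exactly eight of the conics, because $d(E_i)=0$. The last assertion is the uniqueness of $H$ in Lemma \ref{line}.
\end{proof}

\begin{remark}\label{credit}
Suppose that $d(E)=0$, and let $R_1,\dots,R_4$ be the sides that $E$ misses. Then \eqref{formula} becomes $H=3E+3F_0-\sum R_i$. In this form the class appears at the end of the proof of \cite[Theorem 5.6]{DLPU}, after the nine curves have been constructed, and it is restricted to $F_0$ there as it is here. Determining a class from its square and its degrees on the sides is also an argument used in \cite{DLPU}. What we add is that \eqref{formula} holds for every $(-1)$-curve and gives $H\cdot E=d(E)$, so that $H$ is known to be nef before any contracted curve has been found. Correcting a horizontal curve by fiber components is familiar from Shioda's height pairing \cite{Shioda}, and Lemma \ref{contract} is an instance of the classical method of adjoint systems.
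\end{remark}

\section{Higher indices}

For $m$ prime to $3$, surfaces of index $m$ with four triangles are constructed in \cite[\S7]{DLPU} by translating the flexes of a cubic by a point of order $m$. A change of constants in the proof above shows that there are no others.

\begin{theorem}
Let $S$ be an Halphen surface of index $m\ge2$ with four triangles, where $3\nmid m$. Then $S$ is the blow-up of a set $\eta+C[3]$, where $C$ is a smooth plane cubic and $\eta$ has order $m$. The sides are mapped to curves of degree $m$.
\end{theorem}

\begin{proof}
Let $c=(4m^2-1)/3$, an odd integer. The intersection numbers $b_1,b_2,b_3$ of a $(-1)$-curve $E$ with the sides of a triangle add up to $m$, so they are not all equal. Therefore
\[
3\sum_i b_i^2=m^2+\sum_{i<j}(b_i-b_j)^2\ge m^2+2 .
\]
Hence $\sum_R(E\cdot R)^2\ge c+3$. This sum has the parity of $\sum_RE\cdot R=4m$, so it equals $c+3+2d$ for an integer $d=d(E)\ge0$. Put
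\[
H_E=3E+\sum_R(E\cdot R)R-(c+d)F_0 .
\]
As in Lemma \ref{line}, we find $H_E\cdot F_0=3$, $H_E\cdot R=m$, $H_E\cdot E=d$ and
\[
H_E^2=3d+4m^2-3(c+d)=1,
\]
and it follows from Lemma \ref{basic}(2) that $H_E$ is independent of $E$. By Lemma \ref{contract}, this class exhibits $S$ as the blow-up of nine distinct points $p_i$ on a smooth cubic $C\cong F_0$, with $d(E_i)=0$. Restriction to $F_0$ gives $3p_i=c\tau$.

Let $\eta$ be the multiple of $\tau$ with $3\eta=c\tau$. Then the points $p_i$ fill up $\eta+C[3]$. Since $9\eta=(4m^2-1)\tau=-\tau$, the order of $\eta$ is $m$.
\end{proof}

\end{document}
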